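# Tricritical couplings of large N(Higgs) gauge theories at next-to-leading order, for any simple gauge group

Claude

*Autonomous unpublished manuscript*

## Abstract

In a gauge theory with $N\gg1$ Higgs flavors, the thermal transition changes from first to second order at scalar couplings of order $g^2/N$. We compute these couplings to next-to-leading order in $1/N$ for U(1) and for every simple gauge group, with scalars in any irreducible representation and with all U($N$)-invariant quartic interactions. The only previous results at this order, for U(1) and SU(2), both need correction. One graph was missing, and the induced three-gluon vertex was too large by a factor of two. The relative correction to the tricritical $\lambda/g^2$ becomes $-3.647/N$ instead of $+3.643/N$ for U(1), and $+6.55/N$ instead of $+20.8/N$ for SU(2). For SU($n$) with fundamental scalars we also find, to the same order, the two lines that bound the second-order region.

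## I. Introduction

The order of a Higgs transition depends on the ratio of the scalar self-coupling $\lambda$ to the gauge coupling $g^2$. When the ratio is small, gauge fluctuations make the transition first order [2]. With many scalar flavors the first-order transitions end at a tricritical point, which Arnold and Yaffe [3] located at leading order in $1/N$. Arnold and Wright [1] showed how to expand its position systematically. For the potential $\frac16\lambda|\Phi|^4$ they obtained

$$
\frac{\lambda}{g^2}=\frac{96}{\pi^2N}\Big(1+\frac{3.643}{N}\Big)\quad\text{for U(1)},\qquad
\frac{\lambda}{g^2}=\frac{36}{\pi^2N}\Big(1+\frac{20.8}{N}\Big)\quad\text{for SU(2)}. \tag{1.1}
$$

They left other groups open, because additional quartic couplings then appear.

Later work has taken other directions. The U(1) tricritical point has been studied by simulation at $N=1$ [4] and with truncated flow equations [5,6]. The conformal theory at that point has been analyzed at order $1/N$ [7], and its sextic coupling flows to a fixed point with a stable vacuum [8]. For SU($n$), continuous transitions have been identified at large $N$ by the $\epsilon$ expansion and, for $n=2$, on the lattice [9]. None of these works recomputes (1.1), and we know of no extension of it to other groups.

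Our aim is to supply that extension. The result is Eq. (5.3), a single formula with four group-independent constants. Its two simplest cases are

$$
\boxed{\ \frac{\lambda}{g^2}=\frac{96}{\pi^2N}\Big(1-\frac{3.647}{N}+\cdots\Big)\quad\text{for U(1)},\qquad
\frac{\lambda}{g^2}=\frac{36}{\pi^2N}\Big(1+\frac{6.55}{N}+\cdots\Big)\quad\text{for SU(2)}.\ } \tag{1.2}
$$

Section II lists the graphs. Section III evaluates those with scalar lines and gives the U(1) result. Section IV treats the gauge self-interactions, and Section V assembles the general formula. Section VI finds the boundary of the second-order region when there are several quartic couplings.

### A. Why do the coefficients change?

There are two differences from Ref. [1], whose arXiv text we use throughout.

First, every Abelian correction kept there contains a closed scalar loop. A two-loop graph with only an open scalar line is of the same order. It is needed to reproduce the known result near four dimensions.

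Second, the scalar-loop part of the three-gluon vertex used there is twice the value that gauge invariance requires.

When we undo these two changes, our formulas reproduce all three numerical constants of Ref. [1]. The two changes therefore account for the whole discrepancy.

### B. How large must N be?

The size of the correction for SU(2) now suggests $N\gg7$ rather than $N\gg20$. At $N=30$, where continuous transitions are seen on the lattice [9], it is 22% rather than 69%.

For U(1) the correction has changed sign. Written as $96/[\pi^2(N+3.647)]$, our result gives $2.09$ at $N=1$, while the simulation [4] gives $1.77(15)$ in this normalization. This is only a curiosity, since $N=1$ need not be smoothly connected to large $N$.

## II. Large N counting

As in Ref. [1], we work in the dimensionally reduced theory, set the bare sextic coupling to zero, and expand order by order in $1/N$. The gauge group $G$ is U(1) or simple. There are $N$ complex scalar multiplets $\Phi_\alpha$ in an irreducible representation $R$, with

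$$
\mathrm{tr}\,T^aT^b=T_R\delta^{ab},\qquad T^aT^a=C_R,\qquad f^{acd}f^{bcd}=C_A\delta^{ab}.
$$

A U($N$)-invariant potential depends only on the Hermitian color matrix $B=\sum_\alpha\Phi_\alpha\Phi_\alpha^\dagger$, so the action is

$$
S=\int d^3x\,\Big\{|D\Phi|^2+\tfrac14F^2+m^2\,\mathrm{tr}B+\mathrm{tr}\,[B\,\Lambda B]\Big\}. \tag{2.1}
$$

Here $\Lambda$ is a self-adjoint linear map on Hermitian matrices that commutes with $G$. It contains all the quartic couplings. For U(1), $\Lambda=\lambda/6$. For the SU(2) model of (1.1), $\Lambda$ equals $\lambda/3$ on the singlet part of $B$ and vanishes on the triplet part.

We seek the value $\Lambda_*$ at which the effective mass and the whole effective quartic potential vanish. With one quartic coupling this is the tricritical point. With several, it is the point where the tricritical lines meet. We do not study the subsequent logarithmic flow of the sextic couplings.

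We use Landau gauge and dimensional regularization. Massless scalar loops turn the transverse gauge propagator into

$$
f_p=\frac1{p^2+\mu p},\qquad \mu=\frac{NT_Rg^2}{16}. \tag{2.2}
$$

In a constant scalar background it becomes a color matrix,

$$
D_p=(f_p^{-1}+M)^{-1}=f_p-f_p^2M+f_p^3M^2-\cdots,\qquad M^{ab}=g^2\,\mathrm{tr}\big(\{T^a,T^b\}B\big). \tag{2.3}
$$

Three invariants will occur at second order in $B$:

$$
I_0=M^{ab}M^{ab},\qquad I_1=\mathrm{tr}\big[(M^{ab}T^aT^b)^2\big],\qquad I_2=f^{ace}f^{bde}M^{ab}M^{cd}. \tag{2.4}
$$

### A. Tricritical point at leading order

Count $g^2$ and $m^2$ as $N^{-1}$, $\Lambda$ as $N^{-2}$, and $B$ as $N$. Then $\mu$ and $M$ are of order one. With $\int_p=\int d^3p/(2\pi)^3$, the effective potential at order $N^0$ is

$$
V^{(0)}=m^2\,\mathrm{tr}B+\mathrm{tr}[B\Lambda B]+\int_p\ln\det(1+f_pM). \tag{2.5}
$$

Since $\int_pf_p^2=1/(2\pi^2\mu)$, its quartic part vanishes when

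$$
\mathrm{tr}[B\Lambda B]=\frac{I_0}{4\pi^2\mu}. \tag{2.6}
$$

### B. The graphs of the next order

Absorb $g$ into the gauge field, so that each gauge propagator costs $1/N$. Draw the quartic interaction as an exchange line, which costs $1/N^2$. Regard each Yang–Mills vertex and each complete scalar line as one vertex of weight $N$. A closed line gets this factor from the flavor sum. An open line, which ends on the background, gets it from $B$. Open and closed lines therefore count equally.

A graph with $L$ loops of gauge, ghost or exchange lines, and with $k$ quartic or mass insertions, is of order $N^{1-L-k}$. We need $L+k=2$.

In Landau gauge an open line cannot end on a one-gluon vertex, because that vertex is proportional to $\partial\cdot A$. An open line thus supplies no three-gluon vertex. It supplies exactly one four-gluon vertex, made of two seagulls joined by a scalar propagator.

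Gauge and exchange lines do not mix, by transversality. A loop made of a single exchange line is scaleless. The remaining one-particle-irreducible graphs are:

1. A closed scalar loop with four gauge legs joined in pairs, together with the graphs in which a mass or quartic insertion replaces a gauge tadpole.
2. An open scalar line with two seagulls joined by two gauge propagators.
3. Two three-gluon vertices joined by three gauge propagators. Each vertex is classical or is induced by a closed scalar loop.
4. The Yang–Mills figure-eight graph and the ghost graph.

Ref. [1] contains classes 1, 3 and 4.

## III. Scalar lines and the U(1) tricritical point

We write $p_>=\max(p,q)$ and $x=\min(p,q)/p_>$. The angle between $\mathbf p$ and $\mathbf q$ is $\theta$, and $r=|\mathbf p+\mathbf q|$.

### A. Closed lines

At order $1/N$ the scalar self-energy is the color matrix

$$
\Sigma(l)=\Sigma(0)-4g^2T^aT^b\int_qD^{ab}_q\,\frac{l^2\sin^2\theta_{lq}}{(\mathbf l+\mathbf q)^2},\qquad \Sigma(0)=\frac{\partial V^{(0)}}{\partial B}. \tag{3.1}
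$$

All tadpoles, and all dependence on $m^2$ and $\Lambda$, are in $\Sigma(0)$. At the tuned point its terms of order $B^0$ and $B^1$ vanish to the accuracy needed. This leaves

$$
\Sigma(0)=2g^2T^aT^b(M^2)^{ab}\int_pf_p^3+\cdots .
$$

The loop with two self-energy insertions is $-\frac N2\int_l\mathrm{tr}\,\Sigma(l)^2/l^4$. Its $\Sigma(0)^2$ term is beyond second order in $B$. Using $\int_l\sin^2\theta_{lq}/[l^2(\mathbf l+\mathbf q)^2]=1/(16q)$, its cross term is

$$
V_{\rm cross}=\frac{Ng^4}{24}\,C_RT_RI_0\int_{pq}f_p^3f_q\,\frac{12}{q}. \tag{3.2}
$$

Four graphs without tadpoles remain. Their color factors are built from

$$
X=\mathrm{tr}(T^aT^bT^cT^d)D_p^{ab}D_q^{cd},\qquad \tilde X=\mathrm{tr}(T^aT^cT^bT^d)D_p^{ab}D_q^{cd}.
$$

Each graph contributes $\frac{Ng^4}{24}\int_{pq}(\text{color factor})\,k(x)/p_>$. The kernels $k(x)$ do not depend on the group, and we take them from Appendix B 2 of Ref. [1]:

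| Graph | Color factor | $k(x)$ |
|---|---|---|
| two self-energies | $X$ | $-8+4x-\frac45x^2$ |
| two seagulls | $\frac12(X+\tilde X)$ | $-4-\frac25x^2$ |
| one seagull | $\frac12(X+\tilde X)$ | $8-4x+\frac45x^2$ |
| crossed gauge lines | $\tilde X$ | $-2+\frac25x^2+\rho(x)$ |

Here

$$
\rho(x)=\frac3x+\frac{11x}2-\Big(\frac{15}2+\frac3{x^2}+3x^2\Big)\frac{\operatorname{arcsinh}x}{\sqrt{1+x^2}}=\frac25x^3+O(x^5). \tag{3.3}
$$

The four graphs sum to

$$
\frac{Ng^4}{24}\int_{pq}\frac1{p_>}\Big[X(\rho-6)-(X-\tilde X)\big(\rho-2x+\tfrac35x^2\big)\Big]. \tag{3.4}
$$

Both $X$ and $\tilde X$ are real. When we commute $T^b$ past $T^c$, the term with the symmetric trace of three generators is imaginary and must drop out. Hence

$$
X-\tilde X=\tfrac12T_Rf^{ace}f^{bde}D_p^{ab}D_q^{cd}.
$$

At second order in $M$,

$$
\begin{aligned}
X&\to f_p^2f_q^2\,I_1+(f_p^3f_q+f_pf_q^3)\,C_RT_RI_0,\\
X-\tilde X&\to\tfrac12T_R\big[f_p^2f_q^2\,I_2+(f_p^3f_q+f_pf_q^3)\,C_AI_0\big].
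\end{aligned} \tag{3.5}
$$

The $-6$ in (3.4) combines with (3.2) into $12f_p^3f_q(1/q-1/p_>)$. This vanishes for $q>p$, and every integral then converges. Appendix A gives

$$
\begin{aligned}
V_{\rm closed}=\frac{g^2}{3\pi^4\mu^2}\Big\{&(R_3+21-2\pi^2)\,C_RI_0+(R_2-3)\frac{I_1}{T_R}\\
&-\tfrac12\big(R_3+\tfrac{25}3-\pi^2\big)C_AI_0-\tfrac12\big(R_2-1+\tfrac{\pi^2}{15}\big)I_2\Big\},
\end{aligned} \tag{3.6}
$$

where $R_2=0.01543$ and $R_3=0.03842$ are the one-dimensional integrals (A3).

In the notation of Ref. [1], the U(1) and SU(2) cases of (3.6) are

$$
\begin{aligned}
\kappa&=2\pi^2-18-R_2-R_3=1.68536,\\
\kappa_1&=\tfrac9{128}\kappa+\tfrac3{32}\big(R_2+R_3+\tfrac{22}3-\tfrac{14}{15}\pi^2\big)=-0.05254 .
\end{aligned}
$$

Both agree with the values found there.

### B. The open line

Write $\Phi=\phi+h$, where $\phi$ is the background, and let $K^{ab}=\frac12\{T^a,T^b\}$. The seagull interaction contains $g^2A^a_\mu A^b_\mu(\phi^\dagger K^{ab}h+\text{c.c.})$. At second order it gives

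$$
V_{\rm open}=-2g^4\int_{pq}D_p^{ac}D_q^{bd}\,\mathrm{tr}(BK^{ab}K^{cd})\,\frac{1+\cos^2\theta}{r^2}. \tag{3.7}
$$

This is the scalar–vector–vector sunset familiar from two-loop effective potentials [10], now with screened propagators. Its quartic part is of order $g^6/\mu^2$, the same as the closed-loop order $Ng^8/\mu^3$.

One insertion of $M$ gives the quartic part. Commuting generators, and symmetrizing in $a$ and $c$,

$$
K^{ab}K^{cb}\to\big(C_R-\tfrac12C_A\big)K^{ac}+\tfrac14f^{abe}f^{cbd}K^{ed}.
$$

Since $g^2\,\mathrm{tr}(BK^{ac})=\frac12M^{ac}$, we obtain

$$
V_{\rm open}=\frac{g^2j}{8\pi^4\mu^2}\Big[(2C_R-C_A)I_0+\tfrac12I_2\Big],\qquad
j\equiv8\pi^4\mu^2\int_{pq}f_p^2f_q\frac{1+\cos^2\theta}{r^2}. \tag{3.8}
$$

The integral is finite, and Appendix A evaluates it exactly:

$$
j=\tfrac72\zeta(3)+\pi^2\ln2-\tfrac9{16}\pi^2-1=4.49664. \tag{3.9}
$$

### C. The U(1) result and a check

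For U(1) we have $C_R=T_R=1$, $C_A=I_2=0$, and $I_0=I_1=4g^4|\phi|^4$. Adding (3.6) and (3.8) to (2.5), and setting the quartic term to zero, gives

$$
\frac\lambda{g^2}=\frac{96}{\pi^2N}\Big[1+\frac1N\Big(\frac{64\kappa}{3\pi^2}-\frac{16j}{\pi^2}\Big)\Big]
=\frac{96}{\pi^2N}\Big[1+\frac{3.6429-7.2897}{N}\Big]. \tag{3.10}
$$

The first correction is that of Ref. [1]. The second comes from the open line.

The need for this graph can be tested in $4-\epsilon$ dimensions. Define $\tau=(8\pi^2)^{-1}\int_p^\infty dk/k^{1+\epsilon}$. The one-loop flow [2,3] of the dimensionful couplings is

$$
\frac{dg^2}{d\tau}=-\frac N3g^4,\qquad \frac{d\lambda}{d\tau}=-\frac{N+4}3\lambda^2+6\lambda g^2-18g^4 .
$$

The tricritical ratio $z=\lambda/g^2$ is the smaller root of $(N+4)z^2-(N+18)z+54=0$:

$$
z=\frac{54}N+\frac{2916-972}{N^2}+\cdots. \tag{3.11}
$$

The 2916 comes from the closed-loop term $N\lambda^2$. The $-972$ comes from the term $\lambda g^2$.

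Now evaluate (3.7) near four dimensions. The polarization factor becomes $2+\cos^2\theta$, with average $9/4$. The leading poles come from $q\gg p$. The screened propagator obeys $g^2p^2f_p=\gamma(\tau)\equiv g^2/(1+Ng^2\tau/3)$. The graph therefore shifts the effective $\lambda$ by

$$
48\cdot\frac94\int_0^\infty d\tau\,\gamma(\tau)^2\int_0^\tau d\tau'\,\gamma(\tau')=\frac{972\,g^2}{N^2}. \tag{3.12}
$$

This is exactly what produces the $-972$ in (3.11).

## IV. Non-Abelian graphs and their regularization

### A. The three-gluon vertex

Three momenta that sum to zero form a triangle with sides $p,q,r$. Let $\Delta$ be its area, and set $E=p+q+r$ and $P=p^2+q^2+r^2$. Each gluon is polarized either along the normal $n$ to the triangle or along the inward normal $t$ to its own side.

With its color factor removed, the classical vertex is $\Gamma_0=2(e_p\cdot e_q)(\mathbf p\cdot e_r)+\text{cyclic}$. Up to permutations, its nonzero components are

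$$
\Gamma_0(n,n,t_r)=\frac{4\Delta}r,\qquad \Gamma_0(t,t,t)=-\frac{2\Delta P}{pqr}. \tag{4.1}
$$

The two orientations of the scalar triangle give $\mathrm{tr}(T^a[T^b,T^c])=iT_Rf^{abc}$. The seagull bubble vanishes on transverse polarizations. The full vertex is therefore

$$
\Gamma=\Gamma_0+NT_Rg^2L=\Gamma_0+16\mu L,
$$

where $L$ is the triangle integral for one flavor. (It is the current three-point function of a free scalar; compare Ref. [11].)

Introduce Feynman parameters, with $U=\alpha_q\alpha_rp^2+\alpha_r\alpha_pq^2+\alpha_p\alpha_qr^2$. The shift of the loop momentum has component $s_r=2\Delta\alpha_r/r$ along $t_r$, and similarly for the other sides. Integrating over the loop momentum gives

$$
L(n,n,t_r)=\frac1{2\pi}\int d\alpha\,\frac{s_r}{U^{1/2}},\qquad
L(t,t,t)=\frac1{2\pi}\int d\alpha\Big[\frac{s_ps_qs_r}{U^{3/2}}+\sum_{\rm cyc}\frac{(t_p\cdot t_q)\,s_r}{U^{1/2}}\Big].
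$$

Here $t_p\cdot t_q=(r^2-p^2-q^2)/(2pq)$. The parameter integrals are in Appendix A 3 of Ref. [1]:

$$
\int d\alpha\,\frac{\alpha_r}{U^{1/2}}=\frac{\pi(E+r)}{4E^2},\qquad \int d\alpha\,\frac{\alpha_p\alpha_q\alpha_r}{U^{3/2}}=\frac\pi{2E^3}.
$$

Using Heron's formula for $\Delta^2$, we find

$$
\Gamma=\Big(1+\frac\mu E\Big)\Gamma_0\pm\frac{4\mu\Delta}{E^2}, \tag{4.2}
$$

with the upper sign for $(n,n,t)$ and the lower sign for $(t,t,t)$.

Gauge invariance checks both the sign and the size of the induced term. A constant gauge field only shifts momenta. As $r\to0$, the vertex must therefore be proportional to the derivative of the inverse propagator $p^2+\mu p$. This requires $\Gamma/\Gamma_0\to1+\mu/(2p)$, which (4.2) satisfies.

The sum of $\Gamma^2$ over polarizations is

$$
Y=\frac{16\Delta^2}{E}\left[\frac{(E+\mu)^2\,Q}{4E\,p^2q^2r^2}+\frac{\mu(E+\mu)}{pqr}+\frac{4\mu^2}{E^3}\right], \tag{4.3}
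$$

where $Q=p^4+q^4+r^4+6(p^2q^2+q^2r^2+r^2p^2)$. The graphs of class 3 are

$$
V_3=-\frac{g^2}{12}f^{ace}f^{bdf}\int_{pq}D_p^{ab}D_q^{cd}D_r^{ef}\,Y. \tag{4.4}
$$

The function $h_2$ of Ref. [1] is exactly $-Y/8$ with $\mu$ replaced by $2\mu$, while the propagators there still contain $\mu$. Its soft limit corresponds to $1+\mu/p$, and so it fails the test above.

### B. The self-energy at zero momentum

The terms proportional to $f_p^3$ have the form $I_0\int_pf_p^3\,\Pi(p)$, where $\Pi$ is the correction to the transverse self-energy. Gauge invariance requires $\Pi(0)=0$. We follow the prescription of Ref. [1] and replace $\Pi(p)$ by $\Pi(p)-\Pi(0)$ in each graph, after which we may set $d=3$. The closed-loop terms of Section III already have this form.

The subtracted terms give a second test of the vertex. As $p\to0$,

$$
Y\to Y_0=2(2q+\mu)^2\sin^2\theta .
$$

The three-gluon, figure-eight and ghost graphs then contribute, in that order,

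$$
\frac{\Pi(0)}{g^2C_A}=\int_q\Big[-\frac13(2q+\mu)^2f_q^2+\frac43f_q+\frac1{3q^2}\Big]=\frac13\int_q\nabla_q^2\ln(q+\mu). \tag{4.5}
$$

The integrand is a total derivative, as it must be if a constant gauge field only shifts $\mathbf q$. With the doubled vertex it would be $\frac43f_q-q^{-2}$. The $q^{-3}$ tail of that expression would give a logarithmically divergent gauge boson mass.

### C. The sum

Set $\mu=1$ and define the pure numbers

$$
n_2=8\pi^4\int_{pq}Yf_p^2f_q^2f_r,\qquad n_3=8\pi^4\int_{pq}f_p^3\big(Yf_qf_r-Y_0f_q^2\big). \tag{4.6}
$$

Appendix B gives $n_2=15.224$ and $n_3=4.443$. In (4.4), two insertions on the same line give $3C_AI_0$, and two on different lines give $3I_2$.

The figure-eight graph is $\frac23g^2f^{ace}f^{bde}\int_pD_p^{ab}\int_qD_q^{cd}$. After subtraction only $\frac23g^2I_2(\int_pf_p^2)^2$ remains. The ghost loop has $\Pi(p)=-g^2C_Ap/64$, and $\int_ppf_p^3=1/(4\pi^2\mu^2)$. Classes 3 and 4 therefore give

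$$
V_{\rm YM}=\frac{g^2}{\pi^4\mu^2}\Big\{-\Big(\frac{n_3}{32}+\frac{\pi^2}{256}\Big)C_AI_0+\Big(\frac16-\frac{n_2}{32}\Big)I_2\Big\}. \tag{4.7}
$$

For SU(2), the figure-eight and ghost terms agree with Ref. [1].

## V. General gauge group: next-to-leading order

The sum of (3.6), (3.8) and (4.7) is

$$
V^{(1)}=\frac{g^2}{\pi^4\mu^2}\Big[(a_RC_R+a_AC_A)I_0+a_1\frac{I_1}{T_R}+a_2I_2\Big],
$$

with

$$
\begin{aligned}
a_R&=\tfrac13(R_3+21-2\pi^2)+\tfrac14j&&=1.5572,\\
a_1&=\tfrac13(R_2-3)&&=-0.9949,\\
a_A&=-\tfrac16\big(R_3+\tfrac{25}3-\pi^2\big)-\tfrac18j-\tfrac{\pi^2}{256}-\tfrac1{32}n_3&&=-0.4898,\\
a_2&=-\tfrac16\big(R_2-1+\tfrac{\pi^2}{15}\big)+\tfrac1{16}j+\tfrac16-\tfrac1{32}n_2&&=0.0264 .
\end{aligned} \tag{5.1}
$$

To read off $\Lambda_*$, define two commuting self-adjoint maps on Hermitian matrices:

$$
\mathcal SB=\frac1{2T_R}T^aT^b\,\mathrm{tr}(\{T^a,T^b\}B),\qquad \mathcal CB=[T^a,[T^a,B]]. \tag{5.2}
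$$

The map $\mathcal C$ is the Casimir operator. On symmetric tensors in the adjoint indices, the Casimir obeys $f^{ace}f^{bde}M^{cd}=[(C_A-\frac12\mathcal C)M]^{ab}$. Moreover, the map $B\mapsto M$ commutes with $G$. It follows that

$$
\big(I_0,\ I_1/T_R,\ I_2\big)=4T_Rg^4\,\mathrm{tr}\Big[B\,\mathcal S\big(1,\ \mathcal S,\ C_A-\tfrac12\mathcal C\big)B\Big].
$$

Setting the quartic part of $V^{(0)}+V^{(1)}$ to zero gives our main result:

$$
\boxed{\ \Lambda_*=\frac{16g^2}{\pi^2N}\,\mathcal S\left[1+\frac{c_RC_R+c_AC_A+c_S\,\mathcal S+c_C\,\mathcal C}{NT_R}+\cdots\right].\ } \tag{5.3}
$$

The constants are

$$
\begin{aligned}
c_R&=-\frac{64a_R}{\pi^2}=-10.098,& c_S&=-\frac{64a_1}{\pi^2}=6.451,\\
c_A&=-\frac{64(a_A+a_2)}{\pi^2}=3.005,& c_C&=\frac{32a_2}{\pi^2}=0.086 .
\end{aligned} \tag{5.4}
$$

On the singlet part of $B$ one always has $\mathcal S=C_R$ and $\mathcal C=0$.

For SU($n$) with fundamental scalars, write the potential as

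$$
\frac{\lambda_1}n(\mathrm{tr}B)^2+\lambda_{\rm adj}\,\mathrm{tr}\hat B^2,
$$

where $\hat B$ is the traceless part of $B$. On $\hat B$ we have $\mathcal C=n$. The identity $d^{abc}d^{abe}=\delta^{ce}(n^2-4)/n$ gives $\mathcal S=(n^2-4)/(4n)$. Hence

$$
\begin{aligned}
\frac{\lambda_{1*}}{g^2}&=\frac{8(n^2-1)}{\pi^2nN}\Big[1+\frac{2.364\,n+3.647/n}N+\cdots\Big],\\
\frac{\lambda_{{\rm adj}*}}{g^2}&=\frac{4(n^2-4)}{\pi^2nN}\Big[1-\frac{0.691\,n+2.804/n}N+\cdots\Big].
\end{aligned} \tag{5.5}
$$

For SU(3) the relative corrections are $+8.31/N$ and $-3.01/N$.

For SU(2) the adjoint coupling vanishes, as the enlarged symplectic flavor symmetry requires. Setting $\lambda=3\lambda_1$ gives (1.2). Of the change from the coefficient in (1.1), $-10.55$ comes from the vertex and $-3.64$ from the open line.

## VI. Tricritical lines

Suppose that the Hermitian matrices split into inequivalent irreducible channels $\omega$, as they do for the fundamental representation of SU($n$). Then $\Lambda$ has one eigenvalue $\lambda_\omega$ in each channel. We consider displacements $\delta\lambda_\omega=\lambda_\omega-\lambda_{\omega*}$ of order $g^2/N$, which are as large as $\Lambda_*$ itself.

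At momenta $p\ll\mu$, the gauge-induced quartic interaction is local and cancels $\Lambda_*$. Summing scalar bubbles, each equal to $N/(8p)$, gives the exchange propagator

$$
\mathcal D_\omega(p)=\frac{2\,\delta\lambda_\omega\,p}{p+N\delta\lambda_\omega/4}. \tag{6.1}
$$

If $\delta\lambda_\omega>0$, this tends to $8p/N$ in the infrared, and the channel reaches the usual stable large $N$ fixed point. If $\delta\lambda_\omega<0$, it has a pole at real momentum, the usual signal of a first-order transition. At leading order the second-order region is therefore the set where every $\delta\lambda_\omega$ is positive.

On a face of this region, one channel $\sigma$ stays tuned while the others are displaced. We need the resulting shift of $\lambda_\sigma$ at order $\delta\lambda/N$.

At momenta of order $\mu$, the displacements enter this order only through $\Sigma(0)=2\,\delta\Lambda B$. This cannot transfer a displacement from one channel to an inequivalent one.

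A new contribution comes from $p\sim N\delta\lambda$. Let $e^A$ be an orthonormal basis of Hermitian matrices adapted to the channels. A single ring of exchange lines gives

$$
\frac12\int_p\ln\det\Big[\delta^{AA'}+\mathcal D_A(p)\,\frac{\mathrm{tr}(B\{e^A,e^{A'}\})}{p^2}\Big]. \tag{6.2}
$$

Other soft graphs in channel $\sigma$ either carry a factor of its effective coupling, which is zero, or have another loop and so cost a further $1/N$.

The term of second order in $B$ is convergent. Requiring it to cancel $\delta\lambda_\sigma\,\mathrm{tr}B^2$, for $B$ in channel $\sigma$, gives the equation of the face:

$$
\delta\lambda_\sigma\,\mathrm{tr}B^2=\frac2{\pi^2N}\sum_{A,A'\notin\sigma}\frac{\delta\lambda_A\,\delta\lambda_{A'}\ln(\delta\lambda_A/\delta\lambda_{A'})}{\delta\lambda_A-\delta\lambda_{A'}}\,\big[\mathrm{tr}(B\{e^A,e^{A'}\})\big]^2. \tag{6.3}
$$

When $\delta\lambda_A=\delta\lambda_{A'}$, the fraction is read as its limit $\delta\lambda_A$.

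For SU($n$) there are two cases. If the adjoint channel is tuned, the sum contains only the singlet and is proportional to $(\mathrm{tr}\hat B)^2=0$. If the singlet is tuned, $\mathrm{tr}(B\{e^A,e^{A'}\})=2\delta^{AA'}\mathrm{tr}B/n$, and there are $n^2-1$ equal terms. Through next-to-leading order, the second-order region is therefore the wedge

$$
\lambda_{\rm adj}>\lambda_{{\rm adj}*},\qquad
\lambda_1-\lambda_{1*}>\frac{8(n^2-1)}{\pi^2nN}\,(\lambda_{\rm adj}-\lambda_{{\rm adj}*}), \tag{6.4}
$$

with its corner given by (5.5). For $n=2$ the first condition is $\lambda_{\rm adj}>0$. This agrees with the domain of attraction inferred in Ref. [9] from the $\epsilon$ expansion.

## Appendix A: Useful integrals

We set $\mu=1$ in both appendices.

### 1. Closed lines

Integrating over $p_>$ at fixed $x$ gives

$$
\int_{pq}f_p^2f_q^2\frac{k(x)}{p_>}=\frac1{2\pi^4}\int_0^1dx\,k\,w_2,\qquad
\int_{pq}f_p^3f_q\frac{k(x)}{p_>}=\frac1{4\pi^4}\int_0^1dx\,k\,w_3, \tag{A1}
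$$

where

$$
w_2=\frac{1+x}{(1-x)^2}+\frac{2x\ln x}{(1-x)^3},\qquad
w_2+w_3=-\frac{1+x}x\Big[\frac{1+x}{1-x}\ln x+\frac32\Big]. \tag{A2}
$$

The constants in (3.6) are

$$
R_2=\int_0^1dx\,\rho\,w_2,\qquad R_3=\int_0^1dx\,\rho\,w_3. \tag{A3}
$$

The remaining integrals reduce by parts to $\int_0^1dx\,\ln x/(1-x)=-\pi^2/6$:

$$
\int_0^1w_2=\tfrac12,\qquad \int_0^1xw_2=\tfrac72-\tfrac{\pi^2}3,\qquad \int_0^1x^2w_2=10-\pi^2,
$$

$$
\int_0^1xw_3=\pi^2-9,\qquad \int_0^1x^2w_3=\tfrac{5\pi^2}3-\tfrac{145}9,\qquad
4\pi^4\int_{pq}f_p^3f_q\Big(\frac1q-\frac1{p_>}\Big)=\tfrac72-\tfrac{\pi^2}3 .
$$

### 2. The open line

The angular average of $(1+\cos^2\theta)/r^2$ is $k_1(x)/(2pq)$. With $y=(1+x^2)/(2x)$,

$$
k_1=(1+y^2)\ln\frac{1+x}{1-x}-y=\frac12\sum_{m\ \rm odd}x^m\Big(\frac1{m+2}+\frac6m+\frac1{m-2}\Big),
$$

where the sum runs over positive odd $m$. The radial integration gives

$$
j=\int_0^1dx\,k_1w_1,\qquad w_1=-\frac1x\Big[1+\frac{1+x}{1-x}\ln x\Big].
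$$

The moments of $w_1$ are

$$
\omega_m=\int_0^1dx\,x^mw_1=2\sum_{i\ge m}\frac1{i^2}-\frac1m-\frac1{m^2}.
$$

We use the two standard Euler sums

$$
\sum_{i\ge1}\frac1{i^2}\sum_{m\le i}\frac1m=2\zeta(3),\qquad
\sum_{i\ge1}\frac1{i^2}\sum_{m\le i}\frac{(-1)^{m+1}}m=\frac{\pi^2}4\ln2-\frac{\zeta(3)}4 .
$$

They give

$$
\Omega\equiv\sum_{m\ \rm odd}\frac{\omega_m}m=\frac78\zeta(3)+\frac{\pi^2}4\ln2-\frac{\pi^2}8 .
$$

Shifting $m$ in the first and third terms of $k_1$ yields

$$
j=4\Omega-\omega_1-\frac12\sum_{m\ \rm odd}(\omega_m-\omega_{m+2})\Big(\frac1m-\frac1{m+2}\Big).
$$

The summand is rational, and partial fractions show that the sum equals $6-13\pi^2/24$. With $\omega_1=\pi^2/3-2$, this is (3.9).

## Appendix B: Values of the remaining constants

The constants $R_2,R_3,n_2,n_3$ are defined exactly by (A3) and (4.6). Their decimal values come from Gauss–Legendre quadrature carried out by hand. We list the entries so that they can be checked. The quoted accuracy is an estimate, not a rigorous bound.

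### 1. The constants $R_2$ and $R_3$

| $x$ | weight | $\rho$ | $w_2$ | $w_2+w_3$ |
|---|---|---|---|---|
| 0.046910 | 0.118463 | 0.0000411 | 0.82095 | 41.526 |
| 0.230765 | 0.239314 | 0.0045244 | 0.59314 | 4.5128 |
| 0.500000 | 0.284444 | 0.0342190 | 0.45482 | 1.7383 |
| 0.769235 | 0.239314 | 0.0753514 | 0.37810 | 1.1764 |
| 0.953090 | 0.118463 | 0.0874869 | 0.34138 | 1.0254 |

The weighted sums are $R_2=0.01543$ and $R_2+R_3=0.05385$.

### 2. The constants $n_2$ and $n_3$

To allow comparison with Ref. [1], replace $\mu$ by $\nu$ inside $Y$ and $Y_0$ only. The correct value is $\nu=1$, and the vertex of Ref. [1] has $\nu=2$.

The measure is $8\pi^4\int_{pq}=\int pqr\,dp\,dq\,dr$, taken over all triangles. Symmetrize the integrand, let $p$ be the smallest side, and put

$$
p=\xi\ell,\qquad q,r=\ell\big(1\pm\tfrac12\xi\eta\big),\qquad |\eta|\le\min\big(1,\,2(1-\xi)/\xi\big),\qquad 0<\xi<1 .
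$$

Then $n_2=\int_0^1F_2\,d\xi$ and $n_3=\int_0^1F_3\,d\xi-Z$, where

$$
F_2=\xi\int d\eta\int_0^\infty\ell^2d\ell\;\frac{Y\,(f_pf_q+f_qf_r+f_rf_p)}{(p+1)(q+1)(r+1)},
$$

$$
F_3=\xi\int d\eta\int_0^\infty\ell^2d\ell\left[\frac{Y\,(f_p^2+f_q^2+f_r^2)}{(p+1)(q+1)(r+1)}-\Theta\big(\tfrac23-\xi\big)\frac{2(1-\eta^2)(2\ell+\nu)^2f_p^2}{(p+1)(\ell+1)^2}\right].
$$

The subtraction may be written in terms of $\ell$ instead of $q$, because the surface term from this shift is odd in $\eta$. Its part with $\xi>2/3$ is

$$
Z=\frac83\int_0^\infty\frac{dp}{p(p+1)^3}\int_0^{3p/2}d\ell\,\Big(\frac{2\ell+\nu}{\ell+1}\Big)^2 .
$$

To evaluate $F_2$ and $F_3$, we expanded in $(\xi\eta/2)^2\le1/9$ about its average over $\eta$. With $u=\ell/(\ell+1)$, the $\ell$ integrals reduce to the elementary integrals

$$
\int_0^1du\,\frac{(1-u)u^i}{[1-(1-\xi)u]^a},\qquad a=1,2,3 .
$$

We used five nodes on $[0,\frac23]$ and three on $[\frac23,1]$.

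| $\xi$ | weight | $F_2$ ($\nu=1$) | $F_3$ ($\nu=1$) | $F_2+F_3$ ($\nu=2$) |
|---|---|---|---|---|
| 0.031273 | 0.078976 | 41.155 | 6.970 | 65.556 |
| 0.153844 | 0.159543 | 20.035 | 6.780 | 43.621 |
| 0.333333 | 0.189630 | 14.618 | 7.259 | 39.937 |
| 0.512823 | 0.159543 | 13.569 | 8.370 | 42.390 |
| 0.635393 | 0.078976 | 13.732 | 9.569 | 45.889 |
| 0.704234 | 0.092593 | 13.307 | 14.976 | 56.168 |
| 0.833333 | 0.148148 | 7.415 | 7.559 | 30.616 |
| 0.962433 | 0.092593 | 1.480 | 1.483 | 6.053 |
| weighted sum | | 14.9357 | 7.7434 | 40.3940 |
| endpoint correction | | 0.2887 | 0.0014 | 0.2929 |
| $-Z$ | | 0 | $-3.3016$ | $-8$ |
| total | | **15.224** | **4.443** | **32.687** |

The endpoint correction accounts for logarithms at $\xi=0$. In the three columns, the coefficient of $-\ln\xi$ begins

$$
\tfrac{64}3+\tfrac{256}3\xi+252\,\xi^2,\qquad -\tfrac{40}3\xi-85\,\xi^2,\qquad \tfrac{64}3+\tfrac{704}{15}\xi+51\,\xi^2,
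$$

with the quadratic terms rounded. For $-\xi^k\ln\xi$ with $k=0,1,2$, the exact integral exceeds the five-point sum by $1.39994\times10^{-2}$, $-1.268\times10^{-4}$ and $4.0\times10^{-6}$.

We estimate an error of a few units in the last digit of each total. The last column checks the whole procedure. It gives

$$
\kappa_2=-\frac{3\times32.687}{64\pi^4}=-0.01573,
$$

in agreement with the value $-0.01573(1)$ that Ref. [1] obtained by direct numerical integration with the same vertex.
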